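# Laplacian spectral radii of trees are dense above the Hoffman limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every real number at least $\mu^*=4.38297\ldots$ is a limit point of the Laplacian spectral radii of trees. This settles two conjectures of Wang, Wang and Brunetti, and completes the determination of the limit points of the Laplacian and signless Laplacian spectral radii of graphs. We prove the corresponding half-line theorem for the matrices $A_\alpha$, for every $\alpha\in[0,1/2]$.

## 1. Introduction

A *limit point* is a limit of pairwise distinct values. For the adjacency matrix $A$, Hoffman [5] found the limit points of the spectral radii of graphs below $\sqrt{2+\sqrt5}$. Shearer [11] proved that every larger number is a limit point.

Let $D$ be the degree matrix, $L=D-A$ and $Q=D+A$. Put
$$\mu^*=2+t+1/t=4.38297\ldots,\qquad\text{where } t^3=t^2+t+1 .$$
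Let $\beta_0=1$, and for $n\ge1$ let $\beta_n$ be the largest positive root of $x^{n+1}=(1+x+\dots+x^{n-1})(\sqrt x+1)^2$. Guo [4] proved that the limit points of Laplacian spectral radii below $\mu^*$ are exactly the numbers $\mu_n=2+\beta_n^{1/2}+\beta_n^{-1/2}$, which increase to $\mu^*$. The same holds for $Q$; see [12, Section 4].

Wang, Wang and Brunetti [12, Conjectures 1 and 2] conjectured that every $\mu\ge\mu^*$ is a limit point, both for $L$ and for $Q$.

**Previous results.** Belardo, Oliveira and Trevisan [3] showed that Shearer's greedy construction fails for $L$ on a whole interval. The best result so far is due to Belardo, Huntington, Oliveira and Trevisan [2]. They obtained the half-line $[29/5,\infty)$ and a family of intervals accumulating at $9/2$. Their proof uses Ramanujan graphs, an interpolation of Alon and Wei [1], and a computer-verified chain of 101 intervals. Their graphs may have cycles.

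For $A_\alpha=\alpha D+(1-\alpha)A$, half-lines and further intervals of limit points were found in [10] for $\alpha<1/2$, and in [2] for $\alpha<1$.

**New results.** We prove both conjectures, using only trees.

**Theorem 1.** *Every $\mu\ge\mu^*$ is a limit point of the Laplacian spectral radii of trees. Consequently, for both $L$ and $Q$, the set of limit points of the spectral radii of graphs is exactly $\{\mu_0,\mu_1,\dots\}\cup[\mu^*,\infty)$.*

For a tree, $L$ and $Q$ are similar. So Theorem 1 follows from the case $\tau=1$ of the next theorem, in which $\theta_1=t$.

**Theorem 2.** *Let $0\le\tau\le1$, and let $\theta_\tau>1$ be the solution of $\theta^2=1+(\tau+1/\theta)^2$. Every $\lambda\ge2\tau+\theta_\tau+1/\theta_\tau$ is a limit point of the spectral radii of the matrices $A(T)+\tau D(T)$, where $T$ ranges over trees.*

After scaling, Theorem 2 covers $A_\alpha$ for all $\alpha\in[0,1/2]$. The case $\tau=0$ is Shearer's theorem.

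**Method.** We start from the idea of Jiang and Wang [8], which builds on [7]. They decorate a path according to a binary string, compare strings by Schur complements, and assume that some interval contains no eigenvalue. Where a single letter is too coarse, a block of letters gives the contradiction.

Here the letters are pendant leaves, and the block has to depend on $\lambda$. In one parameter range we obtain it as a longest word with a certain property (Section 7). In another we vary the strings on both sides of a vertex and use the argument of Newhouse's gap lemma [9] (Section 6). For large $\lambda$, branching gives a short proof (Section 3). The proof of Theorem 2 is self-contained and needs no computer.

## 2. Loads of rooted trees

Limit points form a closed set, so we may assume $\lambda=2\tau+\theta+1/\theta$ with $\theta>\theta_\tau$. Put $M=A+\tau D$ and
$$q=\theta^2,\qquad c=\frac{\tau+1/\theta}{\theta-1/\theta},\qquad v=\frac{\tau+1/(\theta+1/\theta+\tau)}{\theta-1/\theta}.$$
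The condition $\theta>\theta_\tau$ is equivalent to $v<1$. Also put
$$P(y)=\frac{y}{q-(q-1)y},\qquad u(y)=\frac y{1-y},\qquad\text{so that}\quad u(P(y))=\frac{u(y)}q .$$

Call a rooted tree $T$ *good* if the principal submatrix of $\lambda I-M(T)$ on the non-root vertices is positive definite. Let $S(T)$ be the Schur complement at the root, and define the *load* $y(T)$ by
$$S(T)=(\theta-1/\theta)\bigl(1+c-y(T)\bigr).$$
The usual elimination on trees [6] gives the following rules, all of which produce good trees from good trees.

* A single vertex has $S=\lambda$, hence load $-c$.
* Identifying the roots of two trees gives $S+S'-\lambda$, hence load $y+y'+c$.
* If $y<1$, attaching a new root to the old one gives $\lambda-\tau-1/(S-\tau)$ with $S-\tau>0$, hence load $P(y)$.
* Adding a leaf at the root increases the load by $P(-c)+c=v$.

Let $Y$ be the set of real limits of strictly increasing sequences of loads. Then $Y$ contains the supremum of each of its nonempty bounded subsets. Since $P^n(-c)\uparrow0$, we have $0\in Y$. Moreover, for $y,y'\in Y$,
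$$y+y'+c\in Y,\qquad y+v\in Y,\qquad P(y)\in Y\ \text{ if }y<1. \tag{1}$$

If $S(T)>0$, then $\lambda I-M(T)$ is positive definite and its inverse has the diagonal entry $1/S(T)$. Hence $0<\lambda-\lambda_{\max}(M(T))\le S(T)$. So **it suffices to prove that $1+c\in Y$.**

## 3. The range $\theta>2$

Here $c\le1/(\theta-1)<1$. For $y\in[0,1)$ let $y^\downarrow=\max(Y\cap[0,y])$. For $y>0$ define the relative error $r(y)=1-u(y^\downarrow)/u(y)$. If $y\ne y^\downarrow$, then
$$\frac1{r(y)}=y+\frac{y(1-y)}{y-y^\downarrow}. \tag{2}$$

Let $\delta=\sup_{0<x\le c}r(x)$. All $P^k(c)$ lie in $Y$, so $\delta\le1-1/q$. We show that $\delta=0$. Then $[0,c]\subseteq Y$, and (1) gives $[0,\infty)\subseteq Y$, as required.

Suppose $\delta>0$ and put $d=1/\delta>1$. By (2), each $x\in(0,c]\setminus Y$ satisfies
$$\frac1{x-x^\downarrow}\ge\frac dx+\frac{d-1}{1-x}. \tag{3}$$
Define $\hat c\in(c,1)$ by $P(\hat c)=c$. Every $x\in(0,c]$ equals $P^k(y)$ for some $y\in[c,\hat c]$, and then $r(x)\le r(y)$. It is therefore enough to show that $\sup_{[c,\hat c]}r<\delta$.

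Let $y\in[c,\hat c]\setminus Y$, and write $y=jc+x$ with an integer $j\ge1$ and $0<x<c$. By (1),
$$jc+x^\downarrow+(x-x^\downarrow)^\downarrow\in Y.$$
Applying (3) twice, and then (2), gives
$$\frac1{r(y)}\ge y+y(1-y)E(x),\qquad E(x)=\frac{d^2}x+\frac{d(d-1)}{1-x}+d-1 .$$

*Suppose $y\le0.9$.* We have $x\le y/2$, and $E$ decreases on $(0,1/2]$. Hence
$$\frac1{r(y)}\ge y+2(1-y)d^2+(d-1)\Bigl(2d\,\frac{y(1-y)}{2-y}+y(1-y)\Bigr).$$
The right side is concave in $y$. At $y=0$ it is $2d^2$. At $y=0.9$ it is $\frac4{11}d^2-\frac{81}{1100}d+0.81$, which exceeds $1.01d$ by the AM–GM inequality. Thus $1/r(y)>1.01d$.

*Suppose $y>0.9$.* From $q\le(1+1/c)^2$ we get
$$0.1>1-y\ge1-\hat c\ge\frac{c(1-c)}{1+3c}.$$
This forces $c<1/5$ or $c>1/2$. In the first case $x/(1-y)\le(1+3c)/(1-c)<2$. In the second, $x/(1-y)\le(y-c)/(1-y)\le2+1/c<4$. So $x\le4(1-y)$ in both cases. Since $E(x)\ge d^2(1+1/x)-1$,
$$\frac1{r(y)}\ge y^2+\frac{y(5-4y)}4d^2\ge d\sqrt{y^3(5-4y)} .$$
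The function $y^3(5-4y)$ is concave on $[0.9,1]$, with values $1.0206$ and $1$ at the endpoints. So its minimum on $[0.9,\hat c]$ exceeds $1$.

This proves Theorem 2 for $\theta>2$.

## 4. The range $\theta\le2$: reduction to Möbius maps

**Theorem 3.** *Suppose*
$$1<\theta\le2,\qquad \nu>1,\qquad 1+\nu\ge\tfrac{13}{12}\theta. \tag{4}$$
*Let $q=\theta^2$, $\kappa=\nu^2$ and $W\in[1/q,1)$. Call the numbers $W,W/q,W/q^2,\dots$ weights, and put*
$$g(z)=1+\frac{\kappa z}{1-z},\qquad f_\omega=\omega g .$$
*Let $X$ be the smallest set that contains $0$ and contains $f_\omega(x)$ whenever $x\in X$, $\omega$ is a weight and $f_\omega(x)<1$. Then for every $\eta>0$ there are $x,x'\in X$ with $1-\eta<x\,g(x')\le1$.*

*Proof of Theorem 2 for $\theta\le2$, assuming Theorem 3.* Let $m$ be the least positive integer with $\nu:=1/(mv)\le\theta+1$. We first check (4).

If $m\ge2$, then $\nu>(\theta+1)/2$, which implies (4). If $m=1$, then $\nu=1/v>1$, which suffices when $\theta\le3/2$. For $\theta\ge3/2$, note that $v$ increases with $\tau$. Its value at $\tau=1$ gives
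$$1+\nu\ge\theta+\frac{\theta-1}{\theta^2+\theta}\ge\frac{13}{12}\theta .$$
The last inequality is equivalent to $(2-\theta)(\theta^2+3\theta-6)\ge0$.

Let $R=1/(\nu-1)$. Take as weights the numbers $R^2q^{-k}<1$ with $k\in\mathbb Z$. Since $R^2q\ge1$, all of them have $k\ge0$. If $y\in[0,1)$ and $z=Ru(y)<1$, then $y+mv<1$ and direct substitution gives
$$Ru\bigl(P^k(y+mv)\bigr)=R^2q^{-k}g(z).$$
Thus $f_\omega$ corresponds to adding $m$ leaves and then moving $k$ steps along a path. By (1), every element of $X$ has the form $Ru(y)$ with $y\in Y\cap[0,1)$.

Take $x=Ru(y)$ and $x'=Ru(y')$ from Theorem 3, and let $y''=y'+mv\in Y\cap[0,1)$. Then $u(y)u(y'')=xg(x')$, so
$$1-y-y''=(1-y)(1-y'')\bigl(1-xg(x')\bigr)\in[0,\eta).$$
Since $y+y''+c\in Y$ and $\eta$ is arbitrary, $1+c\in Y$. ∎

The rest of the paper proves Theorem 3.

## 5. Words, gains and trapped points

### 5.1. Basic identities

For $k>0$ and $0\le z<1$ put
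$$g_k(z)=1+\frac{kz}{1-z},\qquad \gamma_k(z)=\frac{zg_k'(z)}{g_k(z)}=\frac{1-1/g_k(z)}{1-z}=\frac{kz}{(1-z)(1-z+kz)} .$$
We also regard $g_k$ as a Möbius map; then $1/g_k$ is an involution. The function $\gamma_k(z)$ increases in both $z$ and $k$, and equals $1$ at $z=1/(1+\sqrt k)$. At that same point the convex function $g_k(z)/z=1/z+k/(1-z)$ attains its minimum $(1+\sqrt k)^2$.

For $\omega>0$ let $f=\omega g_k$ and $h(z)=k\omega+(1-z)(\omega-z)/z$. Substitution gives, for $0<z<1$,
$$h(z)=(1-z)\Bigl(\frac{f(z)}z-1\Bigr),\qquad h(f(z))=\gamma_k(z)\,h(z). \tag{5}$$

**Lemma 4.** *Suppose $\omega(1+\sqrt k)^2>1$. The $f$-orbit of any $\zeta_0\in(0,1)$ increases until it first reaches some $\zeta_n\ge1$. The product $\prod_{i<n}\gamma_k(\zeta_i)$ is at least $k\omega/h(\zeta_0)$. It is at least $1$ if and only if $\zeta_0\zeta_n\ge\omega$.*

*Proof.* On $(0,1)$ we have $f(z)/z\ge\omega(1+\sqrt k)^2>1$, so $h>0$ there. By (5) the product is $h(\zeta_n)/h(\zeta_0)$. Now $h(\zeta_n)\ge k\omega$ because $\zeta_n\ge\max(1,\omega)$. Also $h(\zeta_n)-h(\zeta_0)=(\zeta_n-\zeta_0)\bigl(1-\omega/(\zeta_0\zeta_n)\bigr)$. ∎

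From now on write
$$\gamma=\gamma_\kappa,\quad \iota=1/g,\quad z_0=\frac1{1+\nu},\quad w=\frac Wq,\quad b=\iota(1/q),\quad \varepsilon=\frac1b-1=\frac\kappa{q-1}.$$
The map $\iota$ is a decreasing involution of $[0,1]$. It fixes $z_0<1/2$ and satisfies $\iota(z)\le1-z$. Note that $g(b)=q$. By (4),
$$qz_0^2\le\frac{144}{169},\qquad \varepsilon\ge\frac{169}{407}>\sqrt2-1,\qquad b^2<\frac12 . \tag{6}$$
For the bound on $\varepsilon$, use $\nu>1$ when $\theta\le24/13$. For larger $\theta$, use that $(13\theta/12-1)^2/(\theta^2-1)$ is increasing.

### 5.2. Words

A *word* is a finite, possibly empty, sequence $U=(\omega_1,\dots,\omega_n)$ of weights. Its reversal is $U^*$. Put
$$G_U=g\circ f_{\omega_n}\circ\dots\circ f_{\omega_1}.$$
The word is *admissible at $z$* if $z$ and its successive images under $f_{\omega_1},\dots,f_{\omega_n}$ are all less than $1$. It is *admissible* if it is admissible at $0$.

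If $U$ is admissible at $z\ge0$, its *gain* at $z$ is $zG_U'(z)/G_U(z)$. This is the product of the values of $\gamma$ at those $n+1$ points.

**Lemma 5.** *Let $U$ be admissible. Then $U^*$ is admissible, and $U$ is admissible at $z$ exactly when $z<p_U:=1/G_{U^*}(0)$. There is $\kappa_U>0$ such that*
$$G_U(z)=G_U(0)\,g_{\kappa_U}(z/p_U),$$
*and $\kappa_{U^*}=\kappa_U$. In particular, the gain of $U$ at $z$ is $\gamma_{\kappa_U}(z/p_U)$.*

*Proof.* Use induction on the length; the empty word is clear. Let $U=(\omega,U')$, so that $\omega<p_{U'}$. Then $U$ is admissible at $z$ if and only if
$$z<\iota(\omega/p_{U'})=1/g\bigl(\omega G_{U'^*}(0)\bigr)=1/G_{U^*}(0).$$
The inequality $\omega G_{U'^*}(0)<1$ shows that $U^*$ is admissible. The map $G_U$ is an increasing Möbius map with pole $p_U$, so it has the stated form.

The map $1/G_U$ is an alternating composition of the involutions $\iota$ and $z\mapsto\omega_i/z$. Its inverse is therefore $1/G_{U^*}$. Since $1/g_k$ is an involution for every $k$, this gives $\kappa_{U^*}=\kappa_U$. ∎

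### 5.3. A spectral gap forces contraction

**Assume from now on that Theorem 3 fails.** Thus, for some $\eta\in(0,1)$,
$$x\,g(x')\notin(1-\eta,1]\qquad\text{for all }x,x'\in X. \tag{7}$$
Let $Z$ be the closure of $X$. Taking $x'=0$ shows that $Z\subseteq[0,1-\eta]$. The set $Z$ contains all weights and is closed under division by $q$. It contains $f_\omega(z)$ whenever $z\in Z$ and $f_\omega(z)<1$.

**Lemma 6.** *There is a sequence $\delta_n\to0$ with the following property. If a word $U$ of length $n$ is admissible at $z\in Z$, then its gain at $z$, the number $\kappa_U$, and $\Delta_U(z):=G_U(z)/G_U(0)-1$ are all at most $\delta_n$.*

*Proof.* By Lemma 5, $\Delta_U(z)=\kappa_Uz/(p_U-z)$ and $1/p_U\in g(X)$. So (7) gives $z/p_U\le1-\eta$.

Put $C=g(1-\eta)$. If $U=(\omega,U')$ and $z'=f_\omega(z)$, then
$$\frac{\Delta_{U'}(\omega)}{\Delta_{U'}(z')}=\frac\omega{z'}\cdot\frac{p_{U'}-z'}{p_{U'}-\omega}\ge\frac\eta C .$$
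Hence
$$\Delta_U(z)=\frac{\Delta_{U'}(z')-\Delta_{U'}(\omega)}{1+\Delta_{U'}(\omega)}\le\Bigl(1-\frac\eta C\Bigr)\Delta_{U'}(z').$$
By induction, $\Delta_U(z)\le C(1-\eta/C)^n$.

The gain is at most $\Delta_U(z)/(1-z/p_U)\le\Delta_U(z)/\eta$. Finally, there is a weight $\omega\in[p_U/q,p_U)$, and $\kappa_U\le(q-1)\Delta_U(\omega)$. ∎

A *route* from $y\in Z$ consists of an integer $j\ge0$ and a word $U$ admissible at $y/q^j$. Its gain is the gain of $U$ at $y/q^j$. Its *outputs* are the numbers $\omega G_U(y/q^j)$, where $\omega$ is a weight. Exactly one output lies in $[1/q,1)$.

Outputs less than $1$ belong to $Z$. If $(j',U')$ is a route from such an output $\omega G_U(y/q^j)$, then the word $(U,\omega/q^{j'},U')$ concatenates the two routes. Gains multiply under concatenation.

Call $y\in Z\cap[1/q,1)$ *trapped* if every route from $y$ has gain less than $1$. **A trapped point exists.** Otherwise concatenation would produce arbitrarily long words of gain at least $1$, contradicting Lemma 6.

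The empty word shows that a trapped point is less than $z_0$. Hence
$$1/q<z_0<b,\qquad 2<q\le4 .$$
If $w>z_0^2$, then Lemma 4 applied to $f_w$ shows that no point is trapped, because $1/q>w$. **Hence $w\le z_0^2$.**

So $f_w$ has fixed points $a\le z_0\le a'$ in $(0,1)$, with
$$a'=\iota(a)\le1-a,\qquad aa'=w .$$
We have $f_w(z)<z$ on $(a,a')$, and $f_w(z)>z$ on $[0,a)\cup(a',1)$. The function $h$ associated with $f_w$ is $(z-a)(z-a')/z$. Therefore
$$\kappa w=(1-a)(1-a'),\qquad |h|\le H:=(\sqrt{a'}-\sqrt a)^2\ \text{ on }[a,a'].$$

**Lemma 7.** *Let $a<p\le y_0<a'$. Let $y_0>y_1>\cdots$ be the $f_w$-orbit of $y_0$, and choose $n$ with $y_n\ge p>y_{n+1}$. Then*
$$\gamma(y_0)\cdots\gamma(y_n)\ge\frac{(1-\iota(y_n))(1-y_{n+1}/p)}{H}.$$

*Proof.* By (5), the product equals
$$\frac{\gamma(y_n)|h(y_n)|}{|h(y_0)|}=\frac{(1-\iota(y_n))(1-y_{n+1}/y_n)}{|h(y_0)|}.\qquad∎$$

## 6. The case $W<b$

Here $f_w(1/q)=w/b<1/q$, so $a<1/q$.

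### 6.1. A point on a greedy orbit

For $z\in Z$, let $\Theta(z)$ be the unique number $f_\omega(z)$ in $[1/q,1)$. This is Shearer's greedy step.

Only finitely many weights occur here, and all values of $\Theta$ lie in the compact interval $[1/q,1-\eta]$. It follows that $\Theta:Z\to Z$ is continuous. So $\Omega=\bigcap_n\Theta^n(Z)$ is nonempty and compact, and $\Theta(\Omega)=\Omega\subseteq[1/q,1)$.

**Lemma 8.** *There is $x^*\in\Omega$ such that*
$$x^*\ge W/b,\qquad Wg(x^*)\ge1,\qquad g(x^*)\le q\,g(x)\ \text{ for all }x\in\Omega. \tag{8}$$

*Proof.* By Lemma 6 and concatenation, some $y\in\Omega$ satisfies
$$\gamma(y)\gamma(\Theta y)\cdots\gamma(\Theta^ny)<1\qquad\text{for all }n\ge0. \tag{9}$$
In particular $y<z_0$.

*Suppose $f_W(y)<1$.* Since $W\ge1/4>z_0^2$, Lemma 4 applies to $f_W$. Let $x^*$ be the last point below $1$ in the $f_W$-orbit of $y$. The orbit is greedy up to $x^*$, so $x^*\in\Omega$. Also $x^*\ge f_W(y)\ge W/b$ and $Wg(x^*)\ge1$. By (9) and Lemma 4, $y\cdot Wg(x^*)<W$. Hence $g(x^*)<q$, and (8) holds.

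*Suppose $f_W(y)\ge1$.* Then $W\ge\iota(y)>z_0$. Apply Lemma 7 with $y_0=y$ and $p=1/q$. The greedy orbit of $y$ begins $y_0,\dots,y_n,y'$, where $y'=qy_{n+1}=f_W(y_n)$. By (9),
$$(1-\iota(y_n))(1-\iota(y'))<H\le(1-a)(1-s)^2,\qquad s=\sqrt{a/(1-a)}<1 .$$

We claim that $y'\le a'$. Otherwise $\iota(y')<a$ and $\iota(y_n)=W/y'<qa\le4a$. Since also $\iota(y_n)\le b$, we get
$$\max(1-b,\ 1-4a)<(1-s)^2 .$$
If $s\ge0.46$, this contradicts $1-b>0.292$. If $s\le0.46$, it contradicts
$$(1+s^2)\bigl(1-4a-(1-s)^2\bigr)=s(2-5s+2s^2-s^3)>0;$$
the cubic factor is decreasing, and positive at $0.46$. This proves the claim.

Put $x^*=f_W(\min\Omega)$. Then $W/b\le x^*\le y'\le a'$, so $x^*=\Theta(\min\Omega)\in\Omega$. As $x^*>z_0>y$, we have $Wg(x^*)\ge1$. Finally $x^*\in[a,a']$ gives $wg(x^*)\le x^*=Wg(\min\Omega)$, which is the last part of (8). ∎

### 6.2. A Cantor set

For each $x\in\Omega$, fix $x^-\in\Omega$ and a weight $\omega_x$ with $x=f_{\omega_x}(x^-)$. We define *cylinders* recursively. Each is a pair $(F,x)$ with $x\in\Omega$, and stands for the interval $F([0,x])$. The root cylinder is $(\mathrm{id},x^*)$. The children of $(F,x)$ are
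$$(F\circ f_{\omega_x},\,x^-)\qquad\text{and}\qquad(F\circ f_\omega,\,x^*)\ \text{ for all weights }\omega<\omega_x .$$
They are the $F$-images of $[\omega_x,x]$ and $[\omega,\omega g(x^*)]$. By (8) they lie inside their parent. They accumulate only at its left endpoint.

Let $K_n$ be the union of the cylinders of generation $n$, together with the left endpoints of all earlier cylinders. The sets $K_n$ are compact and decreasing. Put $K=\bigcap_nK_n$. Both endpoints of every cylinder lie in $K$.

Left endpoints of cylinders belong to $X$. By Lemma 6, cylinders of generation $n$ have length at most $\delta_{n-1}$. So every point of $K$ is a limit of points of $X$ not exceeding it. Then (7) excludes $xg(x')=1$ for $x,x'\in K$. That is,
$$K\cap\iota(K)=\varnothing. \tag{10}$$

By (6) and (8), $x^*g(x^*)\ge1/b>\sqrt2$. In particular $x^*>z_0$. Put $\sigma=g(x^*)/q$. If $\sigma\ge1$, then $K=[0,x^*]$ contains $z_0$, contradicting (10).

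So $\sigma<1$ and $x^*<b$. A *gap* of a compact set is a component of its complement in $\mathbb R$. The bounded gaps of $K$ are exactly the intervals $F((\sigma\omega,\omega))$, where $(F,x)$ is a cylinder and $\omega\le\omega_x$ is a weight. We call this interval the *$\omega$-gap* of that cylinder. The child immediately to its right contains $F([\omega,\omega/b])$, since $g\ge1/b$ on $\Omega$.

Let $\ell=-1/(\kappa-1)$ be the zero of $g$. We need three inequalities:
$$\sigma>0.63,\qquad \frac{\sigma(1-W)}{1-\sigma}\ge1,\qquad \Lambda(\omega):=\frac\varepsilon{1-\sigma}\cdot\frac{\sigma\omega-\ell}{\omega/b-\ell}\ge1\ \text{ for all weights }\omega. \tag{11}$$

For the first two, note that
$$\frac{x^*}{1-x^*}=\frac{q\sigma-1}{\varepsilon(q-1)}\le\frac{4\sigma-1}{1.24}.$$

* If $\sigma\le0.63$, then $x^*<0.551$ and $x^*g(x^*)<0.551\cdot2.52<\sqrt2$, which is false.
* If $0.63<\sigma<2/3$, then $x^*<0.574$. So $W\le bx^*<0.41$, while $\sigma/(1-\sigma)>1.7$.
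* If $\sigma\ge2/3$, the second inequality follows from $W<b^2<1/2$.

For the third, note that $\Lambda$ is decreasing, $\sigma W\ge1/q$ and $W/b<b$. Using $z-\ell=(1-z)g(z)/(\kappa-1)$, we get
$$\Lambda(\omega)\ge\frac\varepsilon{1-\sigma}\cdot\frac{1/q-\ell}{b-\ell}=\frac{q-1}{(1-\sigma)q^2b^2}\ge\frac{3/8}{0.37}>1 .$$

**Lemma 9.** *In each of the sets $K$ and $\iota(K)$, the distance between two distinct gaps, not both unbounded, is at least the length of the shorter one.*

*Proof.* Let $\varphi$ be one of the increasing maps $\mathrm{id}$ and $-\iota$. We measure all lengths after applying $\varphi$.

Let $J$ be the $\omega$-gap of a cylinder $(F,x)$, and put $\Phi=\varphi\circ F$. The pole $\pi$ of $\Phi$, possibly $\infty$, lies outside $(\ell,x]$. Unless the cylinder is the root, $F$ maps $[\ell,x]$ into $[0,x^*]$, so also $\pi\neq\ell$. If $z_1<z_2<z_3$ and $\pi\notin[z_1,z_3]$, then
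$$\frac{\Phi(z_3)-\Phi(z_2)}{\Phi(z_2)-\Phi(z_1)}=\frac{z_3-z_2}{z_2-z_1}\cdot\frac{\pi-z_1}{\pi-z_3}.$$
We apply this formula three times.

(i) *The child immediately to the right of $J$ has length at least $|J|$.*

Take the points $\sigma\omega,\omega,\omega/b$. The ratio is smallest when $\pi=\ell$, where it equals $\Lambda(\omega)\ge1$.

(ii) *If the cylinder has a parent, then $J$ is at distance at least $|J|$ from the parent's left endpoint.*

That endpoint is $\Phi(\ell)$. The ratio of the distance to $|J|$ is
$$\frac{\sigma\omega-\ell}{(1-\sigma)\omega}\cdot\frac{\pi-\omega}{\pi-\ell}.$$
Since $x\ge\omega/b$, this is at least its value at $\pi=\omega/b$, which is $\Lambda(\omega)$.

(iii) *Let $J'$ be the gap immediately to the left of the cylinder. The distance from $J'$ to $J$ is at least $\min(|J|,|J'|)$.*

The ratio of this distance to $|J|$ is $\frac\sigma{1-\sigma}(1-\omega/\pi)$. By (11), we are done if $\omega/\pi\le W$.

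Otherwise $\pi>x\ge1/q$ forces $\omega=W$ and $\pi<1$, so the cylinder is not the root. Write $\Phi=\Phi_1\circ g$. The increasing Möbius map $\Phi_1$ has its pole at $g(\pi)>g(x)$, so it is convex on $[\sigma,g(x)]$. Now $J'$ corresponds to $\Phi_1((\sigma,1))$, and
$$g(\sigma W)-1\ge g(1/q)-1=\varepsilon>1-\sigma .$$
By convexity, the distance is at least $|J'|$.

Now let $J'$ and $J$ be any two gaps, not both unbounded, with $J'$ on the left. Let $\mathcal C$ be the cylinder immediately to the right of $J'$; this is the root if $J'$ is unbounded.

* If $J$ is not inside $\mathcal C$, apply (i) to $J'$.
* If $J$ is an $\omega$-gap of $\mathcal C$, apply (iii).
* If $J$ is an $\omega$-gap of a proper descendant of $\mathcal C$, apply (ii). ∎

We finish with the gap lemma argument. By (10), the compact sets $K$ and $\iota(K)$ are at positive distance. So their union splits, from left to right, into finitely many maximal blocks that belong alternately to the two sets. There are at least four blocks, because $0<\iota(x^*)<x^*<\iota(0)$.

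Take a block of least diameter, and consider the two gaps of its own set that are adjacent to it. They are not both unbounded. Each of them is unbounded or contains a neighbouring block, so each is strictly longer than the diameter of the chosen block. This contradicts Lemma 9. **So $W<b$ is impossible.**

## 7. The case $W\ge b$

Now $f_w(1/q)\ge1/q$, so
$$1/4\le1/q\le a\le z_0\le a'\le b\le W .$$
Put $N=qW=q^2w$. By (6), $1\le N<3.41$. We show that no point is trapped, which is the final contradiction.

We have $a'\notin Z$. Otherwise the words $(w,\dots,w)$ would all have gain at least $1$ at $a'$, contradicting Lemma 6.

If $y\in Z\cap(a',1)$, the $f_w$-orbit of $y$ increases and leaves $[0,1)$. We call the corresponding route the *ascent* from $y$. All factors of its gain are at least $1$. The last point of the orbit below $1$ is at least $\iota(w)\ge\iota(z_0^2)=(1+z_0)/2$. So the last factor is at least
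$$\gamma\Bigl(\frac{1+z_0}2\Bigr)=2(1+z_0). \tag{12}$$

### 7.1. A suitable block excludes trapped points

**Lemma 10.** *Let $B$ be an admissible word, and put $k=\kappa_B$. Suppose that $k\ge1-a$ and $(1+\sqrt k)^2>N$. Suppose also that there are numbers $a<p_1\le p_2\le W$ such that*

* *$p_1=q^jp_B$ for some integer $j\ge0$, and*
* *$w/p_2=\omega G_B(0)$ for some weight $\omega$.*

*Then no point is trapped.*

*Proof.* For $y\in Z$ with $y<p_1$, the route $(j,B)$ has gain $\gamma_k(y/p_1)$ and has the output $(w/p_2)g_k(y/p_1)$.

*Step 1: every $y\in Z\cap[p_1,1)$ has a route of gain greater than $1.88$.*

If $y>a'$, use the ascent. Otherwise $y<a'$. Descend as in Lemma 7 with $p=p_1$, and then apply $(j,B)$. With $\zeta=y_{n+1}/p_1$ we have
$$(1-\zeta)\gamma_k(\zeta)\ge(1-a)\zeta\ge(1-a)\frac{y_{n+1}}{y_n},\qquad (1-\iota(y_n))\frac{y_{n+1}}{y_n}=\frac{\kappa w}{1-y_n}\ge1-a'.$$
So the total gain is at least
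$$\frac{(1-a)(1-a')}{(\sqrt{a'}-\sqrt a)^2}.$$
This expression increases with $a$ and decreases with $a'$. At $a=1/4$ and $a'=2^{-1/2}$ it exceeds $1.88$.

*Step 2: points $y\in Z\cap[1/q,p_1)$.*

In the coordinate $\zeta=y/p_1$, the route $(j,B)$ acts by $\zeta\mapsto\beta g_k(\zeta)$, where
$$\beta=\frac{w}{p_1p_2}\ge\frac1N.$$
So Lemma 4 applies. Starting from $\zeta_0=y/p_1$, repeat the route until $\zeta_n\ge1$, and put $y'=p_1\zeta_n$.

If $y'\ge1$, then $\zeta_0\zeta_n\ge1/(qp_1^2)\ge\beta$, and the gain is at least $1$.

If $y'<1$, we use $\beta\le w/p_1^2\le N\zeta_0^2$. By Lemma 4, the reciprocal of the gain is at most
$$1+\frac{1-\zeta_0}k\Bigl(\frac1{\zeta_0}-\frac1\beta\Bigr)\le1+\frac1k\Bigl(\frac1{\zeta_0}-1\Bigr)\Bigl(1-\frac1{N\zeta_0}\Bigr)\le1+\frac{(N-1)^2}{4Nk}<1.86,$$
since $k\ge1/2$ and $N<3.41$. Continuing from $y'$ by Step 1 gives total gain greater than $1$. ∎

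### 7.2. The subcase $wg(W)<1$

The empty word has $\kappa_\varnothing=\kappa>1$. So by Lemma 6 there is a longest admissible word $B$ with $\kappa_B\ge1-a$. Choose the weight $\omega$ so that $y=\omega G_B(0)\in[1/q,1)$.

We claim that $y<a'$. Otherwise $y>a'$, since $y\in Z$. Let $n\ge1$ be least with $f_w^n(y)\ge1$, and let $B'=(B,\omega,w,\dots,w)$, with $n-1$ letters $w$ after $\omega$. Then $B'$ is admissible, and
$$wG_{B'}=f_w^n\circ(\omega G_B).$$
By Lemma 5, $G_U(-\infty)=(1-\kappa_U)G_U(0)$ for every admissible word $U$. We have $(1-\kappa_B)y<a$, and $f_w$ maps $(-\infty,a)$ into itself. Therefore
$$1-\kappa_{B'}=\frac{f_w^n\bigl((1-\kappa_B)y\bigr)}{f_w^n(y)}<a .$$
This contradicts the maximality of $B$, and proves the claim.

The reversal $B^*$ is also a longest such word. So likewise $y^*=\omega^*G_{B^*}(0)\in[1/q,a')$ for some weight $\omega^*$. Replacing $B$ by $B^*$ if necessary, assume $y^*\ge y$.

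Put $p_1=w/y^*$ and $p_2=w/y$. Then $a<p_1\le p_2\le W$ and $p_1=(w/\omega^*)p_B$. Here $\omega^*\le w$, because $\omega^*\le y^*<a'\le W$.

To apply Lemma 10, it remains to check that $(1+\sqrt{1-a})^2>N$. Since $a<1/2$, this is clear if $N\le2.91$.

Suppose $N>2.91$. Then $W>0.72$. Also $w<\iota(W)\le1-W$ gives $W<q/(q+1)\le0.8$, so $N<3.2$. The assumption $wg(W)<1$ says that $\kappa w<(1-w)(1-W)/W$. As $w=W^2/N$, we get
$$1-f_w(3/8)=1-w-0.6\kappa w>\Bigl(1-\frac{W^2}{2.91}\Bigr)\Bigl(1.6-\frac{0.6}W\Bigr)>\frac58 .$$
For the last step, the product is log-concave on $[0.72,0.8]$, and its values at the endpoints are $0.630\ldots$ and $0.663\ldots$.

Thus $f_w(3/8)<3/8$, so $a<3/8$. Hence $(1+\sqrt{1-a})^2>3.2>N$, and Lemma 10 applies.

### 7.3. The subcase $wg(W)\ge1$

Take the one-letter word $B=(W)$, and put $p=qp_B=q/g(W)\le W$. Then $w/p=(w/q)G_B(0)$, and
$$k:=\kappa_B=1-\frac{g(W(1-\kappa))}{g(W)}\ge1-\frac pq\ge1-w>\frac34\ge1-a . \tag{13}$$
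In particular $(1+\sqrt k)^2>3.48>N$. If $p>a$, Lemma 10 applies with $p_1=p_2=p$.

It remains to treat $p\le a$. We first show that this confines the parameters to a narrow range.

Put $W_0=qz_0^2$, so that $W\le W_0<1$. For fixed $\theta$, the quantity
$$g(W_0)=1+\frac{q\nu^2}{(1+\nu)^2-q}$$
decreases in $\nu$ on the range $\theta<1+\nu<q$. By (4), it is at most $1+(13\theta-12)^2/25$. Since $p\le z_0\le12/(13\theta)$,
$$1\le\frac{z_0}p=\frac{z_0g(W)}q\le\frac{z_0g(W_0)}q\le\psi(\theta):=\frac{12(13\theta^2-24\theta+13)}{25\theta^3}. \tag{14}$$
The function $\psi$ increases on $[\sqrt2,2]$, with $\psi(1.87)<1$ and $\psi(2)=1.02$. Hence $q>3.49$. The same bound on $g(W_0)$ gives
$$z_0\ge p\ge\frac{12}{13\theta\psi(\theta)}>0.45,$$
so $\kappa<1.5$.

The function $g(z)/z$ increases on $[z_0,1)$, so (14) gives $W/W_0\ge g(W)/g(W_0)\ge1/1.02$. Also $g(W(1-\kappa))>0$, because $\kappa<1.5$. Together with (13) and (14), this yields
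$$\frac{z_0}{1.02}\le p\le z_0,\qquad \frac{z_0^2}{1.02}\le w\le z_0^2,\qquad 0.85<k<1. \tag{15}$$

Let $y$ be trapped, so that $1/q\le y<z_0$. If $y<p$, then
$$\frac yp\ge\frac1{qz_0}\ge\frac{13}{24}>\frac1{1+\sqrt k}.$$
So the route $(1,B)$ has gain greater than $1$, which is impossible.

Hence $p\le y<z_0$. Use the route $(2,B)$, and put $\zeta=y/(qp)\in[0.25,0.3]$. Its gain is
$$\gamma_k(\zeta)\ge\gamma_{0.85}(0.25)>0.294 .$$
By (15), its output $y'=(w/p)g_k(\zeta)$ satisfies $1.25z_0<y'<1.46z_0$. Moreover,
$$\frac{f_w(y')}{y'}=\frac w{z_0^2}\Bigl(1+\frac{(y'-z_0)^2}{y'(1-y')}\Bigr)\ge\frac{1+4(0.25\cdot0.45)^2}{1.02}>1,$$
so $y'>a'$.

Since $y'<1.5z_0<(1+z_0)/2$, the gain of the ascent from $y'$ has at least two factors. The first is $\gamma(y')\ge y'/z_0>1.25$, because $\gamma(z)/z$ is increasing when $1\le\kappa\le2$. The last exceeds $2.9$ by (12). The total gain from $y$ therefore exceeds
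$$0.294\cdot1.25\cdot2.9>1,$$
so $y$ is not trapped.

Every case is contradictory, so (7) is false. This proves Theorem 3, and with it Theorems 2 and 1. ∎
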